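\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand\R{\mathbb{R}}
\newcommand\calH{\mathcal{H}}
\newcommand\Hn{\mathcal{H}^{n-1}}
\newcommand\calZ{\mathcal{Z}}
\newcommand\calS{\mathcal{S}}
\newcommand\calC{\mathcal{C}}
\newcommand\eps{\varepsilon}
\newcommand\Id{\mathrm{Id}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\LARGE Density of polyhedral partitions\\[2mm] in general open sets}\\[8mm]
\begin{minipage}[c]{0.85\textwidth}
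\centerline{\bf Abstract}
We characterize the open sets $\Omega\subset\R^n$ in which polyhedral partitions are dense among Caccioppoli partitions, in the $BV$ norm and up to a $C^1$-small deformation. Braides, Conti and Garroni proved this density for Lipschitz sets and finitely many phases. We show that it holds if and only if single sets can be approximated by polyhedral ones with convergence of the perimeter. In that case countably many phases are allowed, and the deformations can be taken volume preserving and compactly supported in $\Omega$. For bounded planar domains the condition is the equality of two distance functions; it holds whenever the complement has countably many components, and it can fail otherwise. We also characterize approximation by polyhedral partitions of the whole space, through a density property of $W^{1,1}(\Omega)$ and, for boundaries of finite area, through the flatness of the cracks of $\Omega$. Locally polyhedral partitions are dense in every open set.
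\end{minipage}
\end{center}

\section{Introduction}

Recovery sequences for interfacial energies are usually built by hand for flat interfaces, and a density theorem then carries the upper bound to general configurations. For problems with several phases the configurations are Caccioppoli partitions \cite{AB}, and the relevant density theorem is due to Braides, Conti and Garroni \cite[Theorem 2.1]{BCG}. They proved that, if $\Omega$ is a Lipschitz set with compact boundary and $u$ is a partition of $\Omega$ into finitely many sets of finite perimeter, then there are polyhedral partitions $u_j\to u$ and $C^1$ diffeomorphisms $f_j$ of $\R^n$, tending to the identity in $W^{1,\infty}$, with $|D(u\circ f_j)-Du_j|(\Omega)\to0$.

The purpose of this paper is to replace the Lipschitz assumption by a necessary and sufficient one. Some assumption is needed: the statement is false in a ball from which a suitable Cantor set has been removed (Example \ref{example}). Our main result, Theorem \ref{main}, shows that the only obstruction is the one that is already seen by two phases and by the perimeter. When this obstruction is absent we obtain a stronger conclusion than in \cite{BCG}, with countably many phases and with deformations which preserve volume and are the identity near $\partial\Omega$.

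We then make the condition explicit. In a bounded planar domain it is equivalent to the equality of two distances (Theorem \ref{plane}). It follows that the theorem of \cite{BCG} holds in all bounded simply, finitely or countably connected planar domains, with no regularity of the boundary. In any dimension one may ask for more, namely that the $u_j$ be restrictions of polyhedral partitions of $\R^n$. This is equivalent to a density property of $W^{1,1}(\Omega)$ (Theorem \ref{ext}), which holds for instance if the boundary is continuous. If $\partial\Omega$ has finite area, it is also equivalent to the requirement that the rectifiable cracks of $\Omega$ lie in countably many hyperplanes (Theorem \ref{cracks}). For arbitrary boundaries in dimension $n\ge3$ our criteria remain exact, but they are not pointwise ones. Finally, if the faces may accumulate at $\partial\Omega$ and at infinity, then no assumption is needed and boundary values can be preserved (Theorem \ref{local}).

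The proof in \cite{BCG} starts by extending $u$ to $\R^n$. We cannot do the same, because in a rough domain a partition need not have any extension of finite perimeter. A second difficulty is that, in such a domain, sets with polyhedral boundary do not form an algebra. A face may be cut by $\partial\Omega$ into infinitely many pieces, and the boundary of a union may contain some of the pieces and not the others.

Our construction first approximates the phases separately. This may multiply the area of the interfaces by a constant, but it does not let area concentrate at $\partial\Omega$. We then cover most of the jump set of $u$ by small balls inside $\Omega$, and in each ball we overwrite the first approximation by a single flat interface. Almost all the excess area disappears in this step. The second difficulty is resolved by a relabelling argument, based on the fact that only two labels occur in each connected piece of a thin neighbourhood of a face.

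The flattening of a rectifiable set on a Vitali cover goes back to Federer \cite[4.2.19--20]{Federer}. We take it, together with the choice of the majority phase on small cells, from \cite{BCG}. Polyhedral approximations with prescribed volumes were used by Baldo \cite{Baldo}. Conti, Focardi and Iurlano \cite{CFI} proved a strong approximation theorem for $SBV$ functions whose jump set may have infinite measure. They work in bounded Lipschitz sets, and their deformations are bilipschitz and equal to the identity outside $\Omega$. For a single set, Quentin de Gromard \cite{QdG} obtained strong approximation by sets with $C^1$ boundary in any open set. Carbotti, Cito, La Manna, Pratelli and Stefani \cite{CCLPS} recently obtained polyhedral approximation of a single set, with convergence of the perimeter both in $\Omega$ and in $\R^n$, when $\Omega$ has finite perimeter and $\Hn(\partial\Omega\setminus\partial^*\Omega)=0$. Their idea of pushing the common boundary out of $\Omega$ enters the proof of Theorem \ref{cracks}. For the density of smooth functions in Sobolev spaces on rough planar domains we refer to Koskela and Zhang \cite{KZ}.

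\section{The density results and their proofs}

Throughout the paper $n\ge2$, $\Omega\subset\R^n$ is open, $\calZ$ is a finite or countable set of labels, and $c$ denotes constants depending only on $n$. We refer to \cite{AFP} for the theory of sets of finite perimeter. Equalities between hypersurfaces are understood up to $\Hn$-null sets.

A \emph{Caccioppoli partition} is a measurable map $u:\Omega\to\calZ$ whose phases $E_z:=\{u=z\}$ satisfy $\sum_z\Per(E_z;\Omega)<\infty$. Its jump set is $J_u:=\Omega\cap\bigcup_z\partial^*E_z$. Almost every point of $J_u$ lies in the reduced boundaries of exactly two phases \cite[Theorem 4.17]{AFP}, whose labels are the traces $u^\pm$. We write
$$
\mu_u(A):=\Hn(J_u\cap A),\qquad |Du-Dv|:=\sum_{z\in\calZ}|D\chi_{\{u=z\}}-D\chi_{\{v=z\}}|,
$$
so that $|Du-Dv|\le2(\mu_u+\mu_v)$. If $\calZ$ is a bounded subset of $\R^N$, this measure controls the usual variation of $u-v$. Sets are regarded as partitions with two labels.

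By $u_j\to u$ we mean local convergence in measure in $\Omega$; it implies convergence in measure on all bounded subsets of $\Omega$. We say that $F_j\to E$ \emph{in perimeter} if in addition $\Per(F_j;\Omega)\to\Per(E;\Omega)<\infty$. In this case lower semicontinuity gives
\begin{equation}\label{usc}
\limsup_j\Per(F_j;\Omega\setminus A)\le\Per(E;\Omega\setminus A)\quad\text{for all open sets }A.
\end{equation}
We say that Caccioppoli partitions $u_j:\Omega\to\calZ$ \emph{approximate $u$ strongly} if $u_j\to u$ and there are $C^1$ diffeomorphisms $f_j$ of $\R^n$, each equal to the identity outside a compact subset of $\Omega$, such that
$$
\det Df_j=1,\qquad \|f_j-\mathrm{id}\|_{W^{1,\infty}(\R^n)}\to0,\qquad |D(u\circ f_j)-Du_j|(\Omega)\to0 .
$$

We use three classes of approximating partitions.
\begin{itemize}
\item As in \cite{BCG}, a Caccioppoli partition $v$ is \emph{polyhedral} if $J_v$ is the intersection of $\Omega$ with a finite union of $(n-1)$-dimensional simplexes.
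\item A map $v$ is \emph{locally polyhedral} in an open set $U$ if every point lies in an open ball $B\subset U$ which is divided by finitely many hyperplanes into cells on which $v$ is constant.
\item A partition of $\Omega$ is \emph{extendable} if it is the restriction of a map which is locally polyhedral in $\R^n$.
\end{itemize}
Polyhedral and extendable partitions are locally polyhedral in $\Omega$. Both classes are stable under interior modifications: if $v$ is locally polyhedral in $\Omega$ and agrees outside a compact subset of $\Omega$ with a polyhedral (extendable) partition, then $v$ is polyhedral (extendable). This is seen by enclosing the compact set in the interior of a polyhedron compactly contained in $\Omega$.

\bigskip
Our main result is the following.

\begin{theorem}\label{main}
For an open set $\Omega\subset\R^n$ the following are equivalent.
\begin{itemize}
\item[\rm(a)] For every finite or countable $\calZ$, every Caccioppoli partition $u:\Omega\to\calZ$ is strongly approximated by polyhedral partitions $u_j:\Omega\to\calZ$.
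\item[\rm(b)] Every set of finite perimeter in $\Omega$ is a limit in perimeter of polyhedral sets.
\end{itemize}
\end{theorem}

Property (a) implies the conclusion of \cite[Theorem 2.1]{BCG}, and that conclusion implies (b) by a change of variables. Hence (b) describes exactly the open sets in which that theorem is true. The next two statements concern the other two classes. We denote by $\calS$ the space of finite sums of functions $\varphi\chi_F$, with $\varphi\in C_c^\infty(\R^n)$ and $F$ locally polyhedral in $\R^n$.

\begin{theorem}\label{ext}
For an open set $\Omega\subset\R^n$ the following are equivalent.
\begin{itemize}
\item[\rm(a$'$)] Every Caccioppoli partition of $\Omega$ is strongly approximated by extendable partitions.
\item[\rm(b$'$)] Every bounded set of finite perimeter in $\Omega$ is a limit in perimeter of extendable sets.
\item[\rm(c$'$)] Every function in $W^{1,1}(\Omega)$ is a limit of elements of $\calS$ in the norm of $BV(\Omega)$.
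\end{itemize}
If $\partial\Omega$ is compact they imply {\rm(a)} and {\rm(b)}. They hold if $C_c^\infty(\R^n)$ is dense in $W^{1,1}(\Omega)$. When $|\partial\Omega|=0$, this density is equivalent to {\rm(a$'$)} with the further requirement that the extensions satisfy $\Hn(J_{u_j}\cap\partial\Omega)=0$.
\end{theorem}

For example, $C_c^\infty(\R^n)$ is dense in $W^{1,1}(\Omega)$ if $\Omega$ is locally the subgraph of a continuous function \cite[Theorem 3.22]{AF}, or if it is a $W^{1,1}$-extension domain.

\begin{theorem}\label{local}
Let $\Omega\subset\R^n$ be any open set. Every Caccioppoli partition $u$ of $\Omega$ is strongly approximated by partitions $u_j$ which are locally polyhedral in $\Omega$ and have the same boundary values as $u$, in the following sense: each function $h=\chi_{\{u_j=z\}}-\chi_{\{u=z\}}$, extended by zero, belongs to $BV(\R^n)$ and satisfies $|Dh|(\partial\Omega)=0$.
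\end{theorem}

All three theorems rest on the next proposition, which turns an approximation with a bounded loss of area into a strong one. We prove it first, then derive two corollaries, and then turn to the lemmas and to the proofs of the theorems.

\begin{proposition}\label{upgrade}
Let $u,w_k:\Omega\to\calZ$ be Caccioppoli partitions, with $w_k$ locally polyhedral in $\Omega$. Assume that for some $\Lambda>0$
\begin{equation}\label{rough}
w_k\to u,\qquad\limsup_k\mu_{w_k}(\Omega\setminus A)\le\Lambda\,\mu_u(\Omega\setminus A)\quad\text{for all open }A\Subset\Omega .
\end{equation}
Then $u$ is strongly approximated by locally polyhedral partitions, each of which agrees with some $w_k$ outside a compact subset of $\Omega$.
\end{proposition}

\begin{proof}
Fix $\eps\in(0,1/10)$.

\smallskip
\emph{Step $1$. We flatten the jump set near a typical point by an incompressible flow.}

Up to a null set, $J_u$ is a countable union of Borel subsets of oriented $C^1$ hypersurfaces, on each of which both traces are constant. The density theorems for $\Hn$ therefore give the following for $\mu_u$-almost every $y$. In suitable orthonormal coordinates $x=(x',x_n)$ centred at $y$, there is $g\in C^1(\R^{n-1})$ with $g(0)=0$, $Dg(0)=0$ and
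\begin{equation}\label{blowup}
|Du-Du_g|(B_r)=o(r^{n-1}),\qquad|B_r\cap\{u\ne u_0\}|=o(r^n).
\end{equation}
Here $u_g$ equals $u^+(y)$ above the graph of $g$ and $u^-(y)$ below it, and $u_0$ is defined in the same way with the hyperplane $\{x_n=0\}$.

Fix $\psi_1\in C_c^\infty(B_{1-2\eps})$ equal to $1$ on $B_{1-3\eps}$, and set $\psi(x):=\psi_1(x/r)$. Let $G(x'):=\int_0^{x_1}g(t,x_2,\dots,x_{n-1})\,dt$ and
$$
X:=\partial_1(\psi G)\,e_n-\partial_n(\psi G)\,e_1=(\psi g+G\,\partial_1\psi)\,e_n-G\,\partial_n\psi\,e_1 .
$$
The first expression shows that $\operatorname{div}X=0$, and the second that $X$ is of class $C^1$. Let $\eta_r:=\sup_{|x'|\le r}|Dg|$. On $B_r$ we have $|g|+|DG|\le c\eta_rr$ and $|G|\le\eta_rr^2$, so that $|X|/r+|DX|\le C_\eps\eta_r$. The time-one flow $f$ of $X$ is a $C^1$ diffeomorphism with $\det Df=1$, equal to the identity outside a compact subset of $B_{(1-2\eps)r}$. Since $\eta_r\to0$, Gronwall's lemma gives for small $r$
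\begin{equation}\label{fsmall}
|f(x)-x|\le\eps r,\qquad|Df(x)-\Id|\le\eps\qquad\text{for all }x .
\end{equation}

On $B_{(1-3\eps)r}$ we have $X=ge_n$. Hence on $B_{(1-4\eps)r}$, for small $r$, we have $f(x)=x+g(x')e_n$ and $u_g\circ f=u_0$. The rest of the jump set of $u_g\circ f$ in $B_r$ is mapped by $f$ into the part of the graph of $g$ lying in $B_r\setminus B_{(1-5\eps)r}$. It has therefore measure at most $c\eps r^{n-1}$, and so does the rest of the jump set of $u_0$. Using \eqref{blowup} and $f(B_r)=B_r$ we conclude that, for all sufficiently small $r$,
\begin{equation}\label{localest}
|D(u\circ f)-Du_0|(B_r)\le c\eps r^{n-1},\qquad|B_r\cap\{u\ne u_0\}|\le\eps^2r^n .
\end{equation}

\smallskip
\emph{Step $2$. We insert the flat interfaces into $w_k$.}

We apply Lemma \ref{cover} below to the flat partitions $u_0$ of Step 1, with $k\ge1/\eps$. It yields balls $B_i$, flat partitions $v_i$, polyhedra $P_i$ and a partition $v$. Let $f$ be the composition of the flows associated with the balls $B_i$. These are compactly supported in the disjoint sets $P_i$, so that $\|f-\mathrm{id}\|_{W^{1,\infty}}\le2\eps$ by \eqref{fsmall}. By \eqref{localest} and \eqref{coverest},
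$$
|D(u\circ f)-Dv|(\Omega)\le\sum_i|D(u\circ f)-Dv_i|(P_i)+2(\mu_u+\mu_v)\Bigl(\Omega\setminus\bigcup_iP_i\Bigr)\le C\eps
$$
with $C$ independent of $\eps$. Moreover $|\{v\ne w_k\}|\le\sum_i|B_i|\le C\eps$. It remains to let $\eps\to0$.
\end{proof}

As in \cite{BCG}, strong approximation gives convergence of surface energies.

\begin{corollary}\label{energy}
Let $\psi:\Omega\times S^{n-1}\times\calZ\times\calZ\to\R$ be bounded and continuous in its first two variables, with $\psi(x,\nu,a,b)=\psi(x,-\nu,b,a)$. If $u_j$ approximates $u$ strongly, then
$$
\int_{J_{u_j}}\psi(x,\nu_{u_j},u_j^+,u_j^-)\,d\Hn\to\int_{J_u}\psi(x,\nu_u,u^+,u^-)\,d\Hn .
$$
\end{corollary}

\begin{proof}
The jump sets, normals and traces of $u_j$ and $u\circ f_j$ agree outside a set of measure at most $|D(u\circ f_j)-Du_j|(\Omega)$. We may thus replace $u_j$ by $u\circ f_j$. The area formula turns the integral into one over $J_u$, and we conclude by dominated convergence.
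\end{proof}

\begin{corollary}
If $|\Omega|<\infty$ and $\calZ$ is finite, then in {\rm(a)}, in {\rm(a$'$)} and in Theorem \ref{local} one can also require that $|\{u_j=z\}|=|\{u=z\}|$ for all $z$.
\end{corollary}

\begin{proof}
We first discard the labels with $|E_z|=0$. Let $Q\Subset\Omega$ be a union of disjoint closed cubes of side $r$, one centred at a density point of each $E_z$. The numbers $m_z:=|E_z|-|\{u_j=z\}\setminus Q|$ add up to $|Q|$ and tend to $|E_z\cap Q|>0$. For large $j$ we redefine $u_j$ in $Q$, cutting $Q$ by parallel hyperplanes into slices of volumes $m_z$. This changes $Du_j$ by at most $Cr^{n-1}+2\mu_{u_j}(Q)$, with $C=C(n,\#\calZ)$. By Corollary \ref{energy}, $\limsup_j\mu_{u_j}(Q)\le\mu_u(Q)$, which vanishes as $r\to0$. A diagonal argument concludes the proof.
\end{proof}

We now come to the lemmas. We shall often glue two locally polyhedral partitions along a surface chosen from a one-parameter family. We always discard the countably many parameters for which the surface overlaps one of the two jump sets. The new jump set on the surface is then the set where the two partitions differ.

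\begin{lemma}\label{cover}
Let $u,w_k$ be as in Proposition \ref{upgrade} and let $\eps\in(0,1/10)$. Suppose that for $\mu_u$-almost every $y$ and all sufficiently small $r$ a partition $v_{y,r}$, locally polyhedral in $\R^n$, is given with $|B_r(y)\cap\{v_{y,r}\ne u\}|\le\eps^2r^n$. Then there are finitely many of these balls, $B_i=B_{r_i}(y_i)\Subset\Omega$, with $r_i<\eps$ and with disjoint closures, which have the following property. For every large $k$ there are open convex polyhedra $P_i$, with $B_{(1-2\eps)r_i}(y_i)\subset P_i\subset B_i$, such that the partition $v$ equal to $v_i:=v_{y_i,r_i}$ in $P_i$ and to $w_k$ elsewhere satisfies
\begin{equation}\label{coverest}
(\mu_u+\mu_v)\Bigl(\Omega\setminus\bigcup_iP_i\Bigr)\le C\eps,\qquad\sum_ir_i^{n-1}\le C .
\end{equation}
The constant $C$ depends only on $n$, $\Lambda$ and $\mu_u(\Omega)$.
\end{lemma}

\begin{proof}
The set $J_u$ has $(n-1)$-dimensional density one at $\mu_u$-almost every $y$. Thus for small $r$
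$$
r^{n-1}\le c\mu_u(B_r(y)),\qquad\mu_u\bigl(\overline{B_r(y)}\setminus B_{(1-2\eps)r}(y)\bigr)\le c\eps r^{n-1}.
$$
By the Vitali--Besicovitch theorem, finitely many disjoint closed balls of this kind cover $\Omega$ up to a set of $\mu_u$-measure less than $\eps$. Then $\sum_ir_i^{n-1}\le C$, and $A:=\bigcup_iB_{(1-2\eps)r_i}(y_i)$ satisfies $\mu_u(\Omega\setminus A)\le C\eps$. By \eqref{rough}, for large $k$ we have $\mu_{w_k}(\Omega\setminus A)\le C\eps$ and $|B_i\cap\{w_k\ne v_i\}|\le2\eps^2r_i^n$ for all $i$.

Fix an open convex polyhedron $P$ with $B_{1-\eps}(0)\subset P\subset B_1(0)$. Its gauge is $2$-Lipschitz, so the coarea formula gives
$$
\int_{(1-\eps)r_i}^{r_i}\Hn\bigl((y_i+t\,\partial P)\cap\{w_k\ne v_i\}\bigr)\,dt\le4\eps^2r_i^n .
$$
We can therefore choose $P_i=y_i+t_iP$ with $\mu_v(\partial P_i)\le4\eps r_i^{n-1}$. Since $A\subset\bigcup_iP_i$, this proves \eqref{coverest}.
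\end{proof}

We set $\rho(x):=\min\{1,\dist(x,\R^n\setminus\Omega)\}$, with $\rho=1$ if $\Omega=\R^n$.

\begin{lemma}\label{whitney}
For every Caccioppoli partition $u$ of $\Omega$ there are Caccioppoli partitions $w_k$, locally polyhedral in $\Omega$, which satisfy \eqref{rough} with $\Lambda=c$ and $\int_{\{w_k\ne u\}}\rho^{-1}dx\to0$.
\end{lemma}

\begin{proof}
Let $\delta=1/k\le1/10$, and consider the maximal dyadic cubes $Q$ with $d_Q:=\diam Q\le\delta\inf_Q\rho$. They tile $\Omega$, and by maximality $\delta\rho/4\le d_Q\le\delta\rho$ on $\overline Q$. In particular the tiling is locally finite, and the diameters of touching cubes differ at most by a factor $4$. The ball $B_Q$ concentric with $Q$ and of radius $5d_Q$ contains all cubes touching $Q$. It lies in $\Omega$, and on it $\delta\rho$ is comparable to $d_Q$. Hence each point belongs to at most $c$ of these balls.

Let $z_Q$ be a label which maximizes $|E_z\cap B_Q|$, and set $w_k:=z_Q$ on $Q$. Every other phase fills at most half of $B_Q$. Adding the relative isoperimetric inequalities for these phases we obtain
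\begin{equation}\label{poincare}
|B_Q\cap\{u\ne z_Q\}|\le c\,d_Q\,\mu_u(B_Q).
\end{equation}
It follows that $\int_{\{w_k\ne u\}}\rho^{-1}dx\le c\delta\mu_u(\Omega)$. If $Q$ and $Q'$ touch and $z_Q\ne z_{Q'}$, then $Q$ is covered by $\{u\ne z_Q\}\cup\{u\ne z_{Q'}\}$, and \eqref{poincare} gives
$$
\Hn(\partial Q\cap\partial Q')\le c\,d_Q^{n-1}\le c\mu_u(B_Q)+c\mu_u(B_{Q'}).
$$
We sum over the pairs whose common boundary meets $\Omega\setminus A$ and find
$$
\mu_{w_k}(\Omega\setminus A)\le c\,\mu_u(\{x\in\Omega:\dist(x,\Omega\setminus A)\le6\delta\}).
$$
As $\delta\to0$ the sets on the right decrease to $\Omega\setminus A$.
\end{proof}

\begin{lemma}\label{cut}
Let $E_m,F_m$ be locally polyhedral sets in $\Omega$ such that $E_m\to E$ and $F_m\to E$, the latter in perimeter. Let $V\Subset\Omega$ be open. Then there are open polyhedra $A_m\supset V$, contained in a fixed compact subset of $\Omega$, such that $G_m:=(E_m\cap A_m)\cup(F_m\setminus A_m)$ satisfies
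$$
\limsup_m\Per(G_m;\Omega\setminus A_m)\le\Per(E;\Omega\setminus V).
$$
\end{lemma}

\begin{proof}
Let $\zeta\in C_c(\Omega;[0,1])$ be piecewise affine and equal to $1$ on $V$. By the coarea formula there are $t_m\in(0,1)$ with $\Hn(\{\zeta=t_m\}\cap(E_m\triangle F_m))\to0$. We take $A_m:=\{\zeta>t_m\}$ and use \eqref{usc}.
\end{proof}

The last lemma makes up for the fact that polyhedral sets do not form an algebra.

\begin{lemma}\label{labels}
Assume {\rm(b)}. Let $F^1,\dots,F^N$ be polyhedral sets, let $3\le\#\calZ<\infty$, and let $v:=\pi(\chi_{F^1},\dots,\chi_{F^N})$ for some map $\pi:\{0,1\}^N\to\calZ$. Then for every $\eps>0$ there is a polyhedral partition $w:\Omega\to\calZ$ with
$$
|\{w\ne v\}|<2\eps,\qquad\Hn(J_w\setminus J_v)<2\eps .
$$
\end{lemma}

\begin{proof}
Let $T$ be an $(n-1)$-simplex, $T^\circ$ its relative interior, and $\lambda_T$ the distance from its relative boundary. For a unit vector $\nu$ not parallel to $T$ and for $h>0$ we define the lens
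$$
L_h(T,\nu):=\{x+s\lambda_T(x)\nu:\ x\in T^\circ,\ |s|<h\}.
$$
It is an open convex polyhedron containing $T^\circ$. If $T,T'$ are distinct $(n-1)$-simplexes of a finite simplicial complex, then on $T$ the distance from $T'$ is bounded below by a positive multiple of $\lambda_T$. Hence the lenses over the simplexes of the complex are pairwise disjoint when their heights are small.

\smallskip
\emph{Step $1$. We make the jump set polyhedral near the faces of the sets $F^l$.}

Choose a finite simplicial complex, with $(n-1)$-simplexes $T_i$ and normals $\nu_i$, such that each $\Omega\cap\partial^*F^l$ is the union of some of the sets $\Omega\cap T_i$. Let $L_h:=\bigcup_iL_h(T_i,\nu_i)$, and fix $h_0\in(0,1)$ so small that this union is disjoint and $|L_{h_0}|<\eps$. On a connected component of $\Omega\cap L_{h_0}(T_i,\nu_i)$, each $\chi_{F^l}$ is either constant or the characteristic function of one side of $T_i$. Thus $v$ takes at most two values on this component. Consequently there are locally constant maps $\alpha,\beta:\Omega\cap L_{h_0}\to\calZ$, with $\alpha\ne\beta$ everywhere, and a set $G\subset\Omega\cap L_{h_0}$, such that
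$$
v=\beta\ \text{ in }G,\qquad v=\alpha\ \text{ in }(\Omega\cap L_{h_0})\setminus G .
$$
The function $\chi_G$ is locally constant in $\Omega$ away from $\partial L_{h_0}\cup\bigcup_iT_i$. So $G$ is locally polyhedral and has finite perimeter in $\Omega$. We apply (b) and Lemma \ref{cut} with $E_m=E=G$, and let $V$ increase to $\Omega$. This gives polyhedral sets $G_m\to G$ with $\Hn(\Omega\cap\partial^*G_m\setminus\partial^*G)\to0$.

By Fubini's theorem, the finite measure $B\mapsto\int_0^{h_0}\Hn(B\cap\partial L_h)\,dh$ is absolutely continuous with respect to Lebesgue measure. In particular its value on $\Omega\cap(G_m\triangle G)$ tends to zero. Define $v'$ in $\Omega$ by
$$
v':=\beta\ \text{ in }L_h\cap G_m,\qquad v':=\alpha\ \text{ in }L_h\setminus G_m,\qquad v':=v\ \text{ outside }L_h .
$$
For a fixed large $m$ and a set of $h\in(0,h_0)$ of positive measure we then have $\Hn(J_{v'}\setminus J_v)<\eps$. Since $\alpha\ne\beta$,
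\begin{equation}\label{inside}
J_{v'}\setminus\partial L_h=\Omega\cap L_h\cap\partial^*G_m=\Omega\cap\Sigma
\end{equation}
for a finite union $\Sigma$ of simplexes. By the same absolute continuity and the one-dimensional Lebesgue theorem, we can choose $h$ so that, for every $i$,
\begin{equation}\label{lebesgue}
\lim_{t\to0}\frac1t\int_{-t}^t|\chi_\Omega(x+s\nu_i)-\chi_\Omega(x)|\,ds=0\quad\text{for $\Hn$-a.e. }x\in\partial L_h(T_i,\nu_i).
\end{equation}

\smallskip
\emph{Step $2$. We use a third label to correct the jump set on $\partial L_h$.}

Triangulate $\Sigma\cup\partial L_h$ with mesh size less than $\delta$, so that both sets are subcomplexes. If an $(n-1)$-simplex $S\subset\partial L_h$ is contained in $\Omega$, then $v'$ has constant traces on it, and $J_{v'}$ contains either all of $S$ or none of it. We call the other $(n-1)$-simplexes of $\partial L_h$ bad. Their intersections with $\Omega$ lie in $\partial L_h\cap\{0<\dist(\cdot,\R^n\setminus\Omega)<\delta\}$. For small $\delta$ we thus have
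$$
\sum_{S\text{ bad}}\Hn(\Omega\cap S)<\eps/5 .
$$
For a bad simplex $S\subset\partial L_h(T_i,\nu_i)$ we write $L_t^S:=L_t(S,\nu_i)$. By \eqref{lebesgue} and dominated convergence,
$$
\lim_{t\to0}\frac1t\int_0^t\Hn(\Omega\cap\partial L_s^S)\,ds=2\Hn(\Omega\cap S).
$$
We can therefore choose arbitrarily small heights $0<s<t$, depending on $S$, such that the sets $\Omega\cap(\partial L_s^S\cup\partial L_t^S)$ have total measure less than $\eps$. We take them so small that the lenses $L_{2t}^S$ are disjoint, meet no other $(n-1)$-simplex of the triangulation, and have total volume less than $\eps$.

Fix $z_0\in\calZ$. Since $\#\calZ\ge3$, there is a map $\tau:\calZ\to\calZ$ with $\tau(z)\notin\{z,z_0\}$ for all $z$. For every bad $S$ we set $w:=z_0$ in $\Omega\cap L_s^S$ and $w:=\tau\circ v'$ in $\Omega\cap L_t^S\setminus L_s^S$. Elsewhere we set $w:=v'$. Then $w$ does not jump on $S$ or in the open region between the two lenses, and it jumps on the whole of $\Omega\cap\partial L_s^S$ and of $\Omega\cap\partial L_t^S$. Together with \eqref{inside}, this shows that $w$ is polyhedral. The two estimates follow by adding the errors of the two steps.
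\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
Corollary \ref{energy} shows that (a) implies (b). Assume (b). If $\calZ=\{1,2,\dots\}$ is infinite, let $u^N$ be obtained from $u$ by replacing all labels larger than $N$ by $1$. Then $u^N\to u$ and
$$
|D(u^N\circ f)-D(u\circ f)|(\Omega)\le c\sum_{z>N}\Per(E_z;\Omega)\to0,
$$
uniformly among the diffeomorphisms $f$ of $\Omega$ with $|Df-\Id|\le1/2$. By a diagonal argument we may thus assume that $\calZ=\{1,\dots,N\}$.

Let $F_k^z$ be polyhedral sets which converge to $E_z$ in perimeter. Let $v_k(x)$ be the least $z$ with $x\in F_k^z$, and $v_k(x):=1$ if there is none. Then $v_k\to u$ and $J_{v_k}\subset\bigcup_z\partial^*F_k^z$. By \eqref{usc}, the sequence $v_k$ satisfies \eqref{rough} with $\Lambda=2$. If $N\ge3$, Lemma \ref{labels} with $\eps=1/k$ gives polyhedral partitions $w_k$ which still satisfy \eqref{rough}. If $N=2$ we take for $w_k$ the partition into $F_k^1$ and its complement, and the case $N=1$ is trivial. We conclude by Proposition \ref{upgrade} and the stability under interior modifications.
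\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{ext}}]
Again (a$'$) implies (b$'$) by Corollary \ref{energy}.

\smallskip
\emph{Step $1$. We show that {\rm(b$'$)} implies {\rm(c$'$)}.}

By linearity and density it suffices to consider $w\in W^{1,1}(\Omega)$ with $0\le w\le1$ and $w=0$ outside a ball. Let $\theta\in C_c^\infty(\R^n;[0,1])$ equal $1$ on this ball. By the coarea formula there are levels $t_i\in(\frac{i-1}m,\frac im)$ with $\frac1m\sum_{i=1}^m\Per(\{w>t_i\};\Omega)\le|Dw|(\Omega)$. We apply (b$'$) to these superlevel sets and obtain functions $s_m=\frac1m\sum_i\chi_{F_{m,i}}$, with $F_{m,i}$ locally polyhedral in $\R^n$, such that
$$
s_m\to w\ \text{ in }L^1(\Omega\cap B_R)\text{ for all }R,\qquad\limsup_m|Ds_m|(\Omega)\le|Dw|(\Omega).
$$
Choose an open set $A\Subset\Omega$ with $|Dw|(\Omega\setminus A)<\eps$. By lower semicontinuity in $A$ we have $\limsup_m|Ds_m|(\Omega\setminus A)\le\eps$. Let $\zeta\in C_c^\infty(\Omega;[0,1])$ equal $1$ on $A$, and let $\kappa:=\theta(1-\zeta)$. The product rule gives
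$$
\limsup_m\|\kappa s_m-\kappa w\|_{BV(\Omega)}\le2\eps .
$$
Now $w=\kappa w+\zeta w$, the functions $\kappa s_m$ belong to $\calS$, and $\zeta w$ is a limit in $W^{1,1}$ of functions in $C_c^\infty(\Omega)$. This proves (c$'$).

\smallskip
\emph{Step $2$. We show that {\rm(c$'$)} implies {\rm(a$'$)}.}

Let $E$ be a possibly unbounded set of finite perimeter in $\Omega$. There is $w\in C^\infty(\Omega)$ with $\|w-\chi_E\|_{L^1(\Omega)}<\eps$ and $|Dw|(\Omega)<\Per(E;\Omega)+\eps$; see \cite[Theorem 3.9]{AFP}, whose proof does not need $|E|<\infty$. Take a partition of unity $\varphi_m\in C_c^\infty(\R^n)$ of $\R^n$, and functions $\theta_m\in C_c^\infty(\R^n)$ equal to $1$ on $\supp\varphi_m$, whose supports form a locally finite family. By (c$'$) we approximate $\varphi_mw\in W^{1,1}(\Omega)$ by an element of $\calS$. We multiply this element by $\theta_m$, and replace its smooth coefficients by their piecewise affine interpolations on a fine triangulation. In this way we obtain piecewise affine, possibly discontinuous functions $p_m$, with locally finite supports and $\|p_m-\varphi_mw\|_{BV(\Omega)}<2^{-m}\eps$.

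All superlevel sets of $p:=\sum_{m\ge1}p_m$ are locally polyhedral in $\R^n$. By the coarea formula and Chebyshev's inequality, for a set of $t\in(\sqrt\eps,1-\sqrt\eps)$ of positive measure we have
$$
\Per(\{p>t\};\Omega)\le\frac{\Per(E;\Omega)+2\eps}{1-2\sqrt\eps},\qquad|\Omega\cap(\{p>t\}\triangle E)|\le2\sqrt\eps .
$$
Hence $E$ is a limit in perimeter of extendable sets. We now repeat the proof of Theorem \ref{main}. The partitions $v_k$ are extendable, so that we can take $w_k=v_k$.

\smallskip
\emph{Step $3$. We prove the remaining assertions.}

Let $\partial\Omega$ be compact, and let $F$ be an extendable set of finite perimeter in $\Omega$. If $\Omega$ is bounded, then $F$ is polyhedral. Otherwise $\Omega$ contains the exterior of a ball, so the extension of $F$ has finite perimeter in $\R^n$. By the isoperimetric inequality we may assume, passing to the complement if necessary, that $|F|<\infty$. For a suitable sequence $t\to\infty$ the polyhedral sets $F\cap(-t,t)^n$ then converge to $F$ in perimeter. Hence (a$'$) implies (b).

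If $C_c^\infty(\R^n)$ is dense in $W^{1,1}(\Omega)$, then (c$'$) holds and the function $p$ in Step 2 can be taken continuous. If moreover $|\partial\Omega|=0$, the coarea formula gives $\Hn(\{p=t\}\cap\partial\Omega)=0$ for almost every $t$, and the resulting $u_j$ satisfy $\Hn(J_{u_j}\cap\partial\Omega)=0$. Conversely, if (a$'$) holds with this requirement, then in Step 1 we can arrange that $|Ds_m|(\partial\Omega)=0$. The mollifications $s_{m,\delta}$ of $s_m$ then satisfy
$$
\limsup_{\delta\to0}\int_\Omega\kappa|\nabla s_{m,\delta}|\,dx\le\int_{\overline\Omega}\kappa\,d|Ds_m|\le|Ds_m|(\Omega\setminus A).
$$
So Step 1 applies with $\kappa s_{m,\delta}\in C_c^\infty(\R^n)$, for small $\delta=\delta(m)$, in place of $\kappa s_m$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{local}}]
Lemma \ref{whitney} and Proposition \ref{upgrade} give a strong approximation for which $h\in BV(\Omega)$ and $\int_\Omega|h|\rho^{-1}dx<\infty$. For $0<t<1/2$ let $\zeta_t:=\min\{1,(\rho/t-1)_+\}$. Then
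$$
|D(\zeta_th)|(\R^n)\le|Dh|(\Omega)+2\int_{\Omega\cap\{\rho<2t\}}|h|\rho^{-1}dx .
$$
Letting $t\to0$ we obtain $|Dh|(\R^n)\le|Dh|(\Omega)$.
\end{proof}

\section{Geometric conditions on the domain}

We first show that the conditions in Theorem \ref{main} can fail, in every dimension, for a bounded connected set whose boundary has finite area.

\begin{example}\label{example}\rm
Let $K\subset\partial B_1$ be a Cantor set with $\Hn(K)>0$, and let $\Omega:=B_2\setminus K$. Let $F$ be polyhedral in $\Omega$, and let $H$ be the union of the hyperplanes which contain its faces. In a small ball around a point of $K\setminus H$ the two sides of the sphere communicate through $\partial B_1\setminus K$, so that $\chi_F$ is constant there. Hence $\chi_F$ is locally constant in $B_2\setminus H$. Since $\Hn(H\cap K)=0$, we get $\Per(F;\Omega)=\Per(F;B_2)$. Any sequence of polyhedral sets $F_j\to B_1$ therefore satisfies
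$$
\liminf_j\Per(F_j;\Omega)\ge\Hn(\partial B_1)=\Per(B_1;\Omega)+\Hn(K),
$$
and (b) fails.
\end{example}

The next theorem shows that the curvature of the crack $K$ is essential here. We denote by $\Omega^{(t)}$ the set of points where $\Omega$ has Lebesgue density $t$, and we set
$$
\Gamma:=\partial\Omega\setminus\Omega^{(0)},\qquad\calC:=\partial\Omega\cap\Omega^{(1)} .
$$
We think of $\calC$ as the set of cracks. Open sets with $\Hn(\Gamma)<\infty$ were studied by Chen, Li and Torres \cite{CLT}.

\begin{theorem}\label{cracks}
Assume that $\Gamma$ has locally finite $\Hn$ measure in $\R^n$. Then {\rm(a$'$)} holds if and only if, for every $C^1$ hypersurface $M$, countably many hyperplanes cover $\Hn$-almost all of $M\cap\calC$.
\end{theorem}

\begin{proof}
We write $\partial^eE$ for the set of points where the density of $E$ is neither $0$ nor $1$. By Federer's theorems \cite[4.5.6, 4.5.11]{Federer}, $E$ has locally finite perimeter if and only if $\partial^eE$ has locally finite $\Hn$ measure, and in this case $\partial^eE=\partial^*E$ up to a null set. If $E\subset\Omega$, then $\partial^eE\subset(\Omega\cap\partial^eE)\cup\Gamma$. In particular $\Omega$ has locally finite perimeter.

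\smallskip
\emph{Step $1$. The condition is sufficient.}

We check (b$'$). Let $E\subset\Omega$ be bounded, with $\Per(E;\Omega)<\infty$. By the above inclusion, $E$ has finite perimeter in $\R^n$. For $y\in\partial^*E$ let $S_y$ be the half-space tangent to $E$ at $y$. Fix $\eps\in(0,1/10)$. We claim that for almost every $y\in\partial^*E$ and all small $r$ there is a half-space $S$ such that, with $B=B_r(y)$,
\begin{equation}\label{half}
|B\cap(S\triangle E)|\le\eps^2r^n,\qquad\Hn(\partial S\cap B\cap\Omega)\le\Per(E;B\cap\Omega)+\eps r^{n-1}.
\end{equation}
Since $\partial^*E$ does not meet $\Omega^{(0)}$, almost every such $y$ belongs to $\Omega$, to $\calC$ or to $\partial^*\Omega$.

If $y\in\Omega$ we take $S=S_y$. By rectifiability and by the assumption, almost every $y\in\calC\cap\partial^*E$ is a density point of $H\cap\calC\cap\partial^*E$ in some hyperplane $H$. Then $H=\partial S_y$ and $\Hn(H\cap B\cap\Omega)=o(r^{n-1})$, and we take again $S=S_y$. If $y\in\partial^*\Omega$, then $S_y$ is also tangent to $\Omega$, because $E\subset\Omega$. Thus $|B\cap\Omega\setminus S_y|=o(r^n)$. By Fubini's theorem we obtain $S$ by translating $S_y$ outwards by a suitable distance less than $\eps^2r/c$. This proves the claim.

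We now apply Lemmas \ref{whitney} and \ref{cover} to $\chi_E$ and to these half-spaces, with $\R^n$ in place of $\Omega$. We obtain a set $F$, locally polyhedral in $\R^n$, with $|F\triangle E|\le C\eps$. By \eqref{coverest} and \eqref{half},
$$
\Per(F;\Omega)\le\sum_i\bigl(\Per(E;B_i\cap\Omega)+\eps r_i^{n-1}\bigr)+C\eps\le\Per(E;\Omega)+2C\eps .
$$

\smallskip
\emph{Step $2$. The condition is necessary.}

Suppose that (a$'$) holds and that the condition fails for some $M$. At most countably many hyperplanes meet $M$ in a set of positive measure. Removing them from $M\cap\calC$, we obtain a Borel set $\calC_0$ of positive measure which meets every hyperplane in a null set. Choose $y\in\calC_0$ such that, with $B=B_r(y)$,
\begin{equation}\label{dens}
\Hn\bigl(\overline B\cap(M\cup\Gamma)\setminus\calC_0\bigr)=o(r^{n-1}).
\end{equation}
Let $E$ be the part of $\Omega$ which lies in a fixed small ball around $y$ and on one side of $M$. It has finite perimeter in $\Omega$, and it has density $1/2$ at $y$ because $y\in\Omega^{(1)}$. Let $F_j$ be locally polyhedral in $\R^n$, with $F_j\cap\Omega\to E$ in perimeter. At the points of $\calC_0$ the sets $F_j\cap\Omega$ and $F_j$ have the same densities, and $\Hn(\calC_0\cap\partial^eF_j)=0$. Hence
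$$
\Per(F_j\cap\Omega;B)\le\Per(F_j;B\cap\Omega)+\Hn(B\cap\Gamma\setminus\calC_0).
$$
By lower semicontinuity, \eqref{usc} and \eqref{dens},
$$
\Per(E;B)\le\Hn(\overline B\cap M\cap\Omega)+\Hn(B\cap\Gamma\setminus\calC_0)=o(r^{n-1}).
$$
This contradicts the relative isoperimetric inequality in $B$.
\end{proof}

We finally turn to the plane, where no assumption on the size of the boundary is needed. Let $\Omega\subset\R^2$ be bounded, open and connected, and write $\Omega^c:=\R^2\setminus\Omega$. A \emph{broken path} from $x$ to $y$ is a finite sequence of possibly degenerate segments $[p_1,q_1],\dots,[p_m,q_m]$, with $p_1=x$ and $q_m=y$, such that for every $i<m$ the points $q_i$ and $p_{i+1}$ either coincide or lie in the same connected component of $\Omega^c$. It is a \emph{polygonal path} if they always coincide. Its length in an open set $U$ is $\sum_i\calH^1([p_i,q_i]\cap U)$. For $x,y\in\R^2$ we define
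\begin{align*}
d_U(x,y)&:=\inf\{\text{length in $U$ of a polygonal path from $x$ to $y$}\},\\
d^*(x,y)&:=\inf\{\text{length in $\Omega$ of a broken path from $x$ to $y$}\},\\
\ell(x,y)&:=\inf\{\calH^1(K\cap\Omega):\ K\subset\R^2\text{ compact and connected},\ x,y\in K\}.
\end{align*}

\begin{theorem}\label{plane}
Let $\Omega\subset\R^2$ be bounded, open and connected. Then {\rm(a)} holds if and only if $d^*=\ell$, and {\rm(a$'$)} holds if and only if $d_\Omega=\ell$.
\end{theorem}

In the proof a \emph{graph} is a finite union of segments, subdivided so that they meet only at endpoints. Graphs are added modulo $2$, that is, by symmetric difference. We use two elementary facts. A graph is the boundary of a bounded polygonal set if and only if it has no vertex of odd degree. The odd vertices of any finite graph can be joined in pairs by edge-disjoint paths in the graph.

\begin{proof}
\emph{Step $1$. We show that}
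\begin{equation}\label{distances}
\ell=\sup_{U\Subset\Omega}d_U\le d^*\le d_\Omega .
\end{equation}

We first observe that
\begin{equation}\label{lip}
|\phi(x)-\phi(y)|\le\ell(x,y)\quad\text{if $\phi:\R^2\to\R$ is $1$-Lipschitz and $\phi(\Omega^c)$ is countable.}
\end{equation}
Indeed, if $K$ is connected and contains $x$ and $y$, then $\phi(K\cap\Omega)$ contains almost all of the interval between $\phi(x)$ and $\phi(y)$. For $U\Subset\Omega$ the function $d_U(x,\cdot)$ is $1$-Lipschitz and locally constant outside $\overline U$. So $d_U\le\ell$ by \eqref{lip}. Also $d_U\le d^*$, because $d_U$ vanishes between two points of the same component of $\Omega^c$.

Conversely, let $U_m\Subset\Omega$ be an increasing exhaustion of $\Omega$ by open sets. Let $\gamma_m$ be a polygonal path from $x$ to $y$ whose length in $U_m$ is at most $d_{U_m}(x,y)+1/m$. After projection onto a large square, a subsequence converges in the Hausdorff distance to a compact connected set $K$ containing $x$ and $y$. For such a sequence of compact connected sets, Go\l ab's theorem states that $\calH^1(K\cap U)\le\liminf_m\calH^1(\gamma_m\cap U)$ for every open set $U$; see \cite[Section 3]{DT}. Letting $U\Subset\Omega$ increase to $\Omega$ we obtain $\ell\le\sup_Ud_U$.

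\smallskip
\emph{Step $2$. The conditions are sufficient.}

Assume that $d^*=\ell$. We check (b) for a set $E$, which by Theorem \ref{local} we may suppose to be locally polyhedral in $\Omega$. Choose a graph $\Sigma\subset\Omega\cap\partial^*E$ with $\calH^1(\Omega\cap\partial^*E\setminus\Sigma)<\eps$. Given $U\Subset\Omega$, let $A$ be an open polygonal set with $U\Subset A\Subset\Omega$. The graph $\partial^*(E\cap A)\triangle\Sigma$ has the same odd vertices as $\Sigma$, and its length in $U$ is less than $\eps$. Hence these vertices can be arranged in pairs $(x_i,y_i)$ with $\sum_id_U(x_i,y_i)<\eps$. There are finitely many pairings, so by \eqref{distances} one of them satisfies $\sum_i\ell(x_i,y_i)\le\eps$.

We join these pairs by broken paths whose total length in $\Omega$ is less than $2\eps$. Let $\Sigma'$ be the sum of $\Sigma$ and of all their segments. For every connected $U\Subset\Omega$ the breaks can be closed by polygonal paths outside $\overline U$, which produces a graph with no odd vertices. So $\Sigma'\cap U$ is the boundary in $U$ of a set, and this set is unique up to passing to the complement. Exhausting $\Omega$, we find a polyhedral set $F$ with $\Omega\cap\partial^*F=\Omega\cap\Sigma'$. It satisfies
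$$
\Per(F\triangle E;\Omega)\le3\eps,\qquad\Per(F;\Omega)\le\Per(E;\Omega)+3\eps .
$$
Replacing $F$ by its complement if necessary, we may assume that $F\triangle E$ fills at most half of a fixed ball in $\Omega$. Since $\Omega$ is connected, Poincar\'e's inequality gives $F\to E$ as $\eps\to0$. This proves (b).

If $d_\Omega=\ell$ we can use polygonal paths. Then $\Sigma'$ bounds a polygonal set in $\R^2$, so that $F$ is extendable, and (b$'$) follows.

\smallskip
\emph{Step $3$. The conditions are necessary.}

Assume (a) or (a$'$), and let $x\ne y$ and $\sigma:=[x,y]$. We regard the paths $\gamma_m$ of Step 1 as graphs, by adding their segments modulo $2$. Let $E_m$ be the polygonal set bounded by $\gamma_m\triangle\sigma$. The perimeters $\Per(E_m;U_m)$ are bounded, so a subsequence converges to a set $E$ of finite perimeter in $\Omega$. Let $F_m$ be polyhedral, respectively extendable, sets which converge to $E$ in perimeter. We apply Lemma \ref{cut} with a set $V$ such that $\Per(E;\Omega\setminus V)+\calH^1(\sigma\cap\Omega\setminus V)<\eps$. Then $\Omega\cap\partial^*G_m=\Omega\cap\Sigma$ for a graph $\Sigma=\Sigma_m$, and $\Sigma\triangle\sigma$ agrees with $\gamma_m$ in $A_m$. For large $m$ we have $A_m\subset U_m$, and therefore
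\begin{equation}\label{length}
\calH^1\bigl(\Omega\cap(\Sigma\triangle\sigma)\bigr)\le\ell(x,y)+2\eps .
\end{equation}

In the extendable case we can take for $\Sigma$ the boundary of a bounded polygonal set. Then $x$ and $y$ are the only odd vertices of $\Sigma\triangle\sigma$. This graph thus contains a polygonal path from $x$ to $y$, and \eqref{length} gives $d_\Omega\le\ell$.

In the polyhedral case the odd vertices of $\Sigma$ lie in $\Omega^c$. We claim that each component $Y$ of $\Omega^c$ contains an even number of them. Suppose first that $Y$ is bounded. A component of a compact set is the intersection of its relatively open and closed neighbourhoods. Hence there is a bounded open polygonal set $W\supset Y$, with $\partial W\subset\Omega$, which contains no odd vertex outside $Y$. We take $\partial W$ in general position. It crosses $\Sigma$ an even number of times, because at each crossing it enters or leaves $G_m$. Summing the degrees of the vertices in $W$ proves the claim for $Y$. For the unique unbounded component the claim follows because the total number of odd vertices is even.

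We now identify the vertices which lie in the same component of $\Omega^c$. After this $\Sigma$ has no odd vertices. So either $x$ and $y$ have been identified, or they are the only odd vertices of $\Sigma\triangle\sigma$. In both cases they are joined by a broken path made of distinct edges of $\Sigma\triangle\sigma$ and of degenerate segments, and \eqref{length} gives $d^*\le\ell$.
\end{proof}

\begin{corollary}
Let $\Omega\subset\R^2$ be bounded, open and connected. If $\Omega^c$ has at most countably many connected components, then {\rm(a)} holds. If $\Omega^c$ is a countable union of points, segments and closures of connected open sets, then {\rm(a$'$)} holds.
\end{corollary}

\begin{proof}
In the first case the $1$-Lipschitz function $d^*(x,\cdot)$ takes countably many values on $\Omega^c$, and in the second case so does $d_\Omega(x,\cdot)$. We conclude by \eqref{lip}, \eqref{distances} and Theorem \ref{plane}.
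\end{proof}

In particular (a) holds in every bounded simply connected planar domain. Example \ref{example} shows that the countability assumption cannot be dropped.

\end{document}
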